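\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem 3.4}
\newtheorem*{thmB}{Theorem 4.2}
\newtheorem*{thmC}{Theorem 5.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\BC{B_{com}}
\def\EC{E_{com}}
\def\T{\mathcal{T}}
\def\So{\mathcal{S}}
\def\Fo{\mathcal{F}}
\def\Ho{\mathcal{H}}
\def\g{\mathfrak{g}}
\def\ii{\mathbf{i}}
\newcommand{\one}{\mathds 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\rank}{rank}
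\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Centers of mass and commutativity]
{Centers of Mass and the Classifying Space for Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adem and G\'omez that, for every
Lie group $G$, the space $\BC G$ classifies transitionally commutative
principal $G$-bundles. The commuting transition functions are obtained
directly on the geometric realization by averaging logarithms.
Independently, we use one induction over equivariant cells to derive a
corrected form of their homotopy colimit decomposition and their
freeness theorem in rational cohomology.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group. The commuting tuples
$\Hom(\Z^n,G)\subset G^n$ form a simplicial subspace of the bar
construction, whose realization $\BC G\subset BG$ was introduced in
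\cite{ACT}. A principal $G$-bundle is \textsl{transitionally
commutative} if it has an atlas whose transition functions commute at
each point. The main purpose of this article is to give a simple proof
of the following theorem of Adem and G\'omez \cite[Theorem 2.2]{AG},
which gives their paper its title.

\begin{thmA}
Let $G$ be a Lie group and $q:E\to X$ a principal $G$-bundle over a
finite CW--complex. The classifying map of $q$ lifts to $\BC G$ up to
homotopy if and only if $q$ is transitionally commutative.
\end{thmA}

The difficult direction is to produce an atlas from a map to $\BC G$.
The proof in \cite{AG} has three stages. An appendix, based on the
cofibration theorem \cite[Theorem 7.3]{AC}, shows that the simplicial
space is proper. Segal's comparison theorem \cite{Segal2} then replaces
$\BC G$ by the fat realization. Finally the skeleta of the fat
realization are covered using neighborhoods of barycenters. For
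algebraic groups, the triangulation theorem can replace the first
stage, as in Okay and Williams \cite[\S 2]{OW}.

Our proof uses none of these stages. A point of $EG$ determines a
finitely supported probability measure on $G$. Given a local section, we
cut this measure off near one of its atoms and translate the section by
the center of mass of what remains. Over $\BC G$ the translated
sections have commuting transition functions. The only inputs are the
universality of the principal bundle $EG\to BG$, which the statement
presupposes, and the local properties of the exponential map.

Centers of mass in this kind of role go back to Grove and Karcher
\cite{GK}. The closest earlier work we know is that of Marin
\cite{Marin}, who uses them to build local sections of a
measure-theoretic model of $EG\to BG$ for compact $G$. What we add is
that such sections can be made to have commuting transition functions,
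for every Lie group. The easy direction of the theorem is the standard
partition of unity construction \cite{Segal1}, which is applied to
$\BC G$ in \cite[\S 2]{RV}.

We also give short proofs of the two structure theorems of \cite{AG} for
the variant $\BC G_{\one}$, formed from the components of the trivial
homomorphisms. Write $\T(G)$ for the poset of intersections of maximal
tori and $\So(n)$ for the poset of nonempty subsets of $\{0,\dots,n\}$.
A function $\rho:\T(G)\to\{0,\dots,n\}$ gives diagrams $\Fo_G$ and
$\Ho_G$ on $\So(n)$, recalled in \S 4.

\begin{thmB}
Let $G$ be compact and connected, and let $\rho$ be conjugation
invariant and strictly increasing. Then the projection
$\hocolim\Fo_G\to\BC G_{\one}$ is a homotopy equivalence, and there is
a $G$-map $\EC G_{\one}\to\hocolim\Ho_G$ which is a homotopy
equivalence.
\end{thmB}

Such a $\rho$ always exists. In \cite[Theorems 6.3 and 6.5]{AG} it is
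taken to be the rank, suitably shifted. That choice is strictly
increasing for products of unitary and special unitary groups. For
$Sp(2)$ it is not, and the projection then fails to be an equivalence
(Example \ref{sp2}). A different decomposition, indexed by chains of
conjugacy classes, is given in \cite[\S 3]{OW}.

\begin{thmC}
If $G$ is compact and connected with Weyl group $W$, then
$H^*(\BC G_{\one};\Q)$ is free of rank $|W|$ over $H^*(BG;\Q)$.
\end{thmC}

This is \cite[Theorem 7.2]{AG}. Chevalley's theorem takes the place of
the Cohen--Macaulay argument used there. We do not revisit the
reduction to compact groups, commutative K--theory, or the calculations
for classical groups in \cite{AG}.

\medskip

In \S 2 we fix coordinates on $EG$, and in \S 3 we prove the
classification theorem. These two sections contain the whole of that
proof. The homotopy colimits are treated in \S 4 and rational
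cohomology in \S 5.

\section{Definitions and coordinates on $EG$ and $\BC G$}

In this section we describe the points of $EG$ as weighted tuples. For
commuting elements these homogeneous coordinates also appear in
\cite{AV}.

The space $EG$ is the quotient of
$\bigsqcup_n G^{n+1}\times\Delta_n$ whose points are written
$[g;t]=[g_0,\dots,g_n;t_0,\dots,t_n]$, subject to two rules. An entry of
weight zero may be deleted, and two equal adjacent entries may be merged
by adding their weights. The group $G$ acts on the right of all the
$g_i$, and the projection to $BG$ is
\[
p[g;t]=[g_0g_1^{-1},\dots,g_{n-1}g_n^{-1};t].
\]
We use the classical fact that $p$ is a locally trivial principal
$G$-bundle and is universal \cite[\S 8]{May}: two maps from a finite
CW--complex to $BG$ are homotopic if and only if they pull $p$ back to
isomorphic bundles.

Neither rule changes the measure $\sum_i t_i\delta_{g_i}$, so this
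measure depends only on the point $e=[g;t]$. We call the $g_i$ with
$t_i>0$ the \textsl{atoms} of $e$. The finite set
\[
R(b)=\{gh^{-1}~|~g,h \text{ atoms of } e\}
\]
depends only on $b=p(e)$. If $b=[a_1,\dots,a_n;t]$, every element of
$R(b)$ is a product of the $a_i^{\pm1}$. Hence the elements of $R(b)$
commute when $b\in\BC G$.

\begin{definition}
A principal $G$-bundle over $X$ is \textsl{transitionally commutative}
if it has sections $\sigma_\alpha$ over the members of an open cover
with the following property. For each $x\in X$, the elements
$\rho_{\alpha\beta}(x)\in G$ given by
$\sigma_\beta(x)=\sigma_\alpha(x)\rho_{\alpha\beta}(x)$, wherever these
are defined, commute with one another.
\end{definition}

\section{$\BC G$ as a classifying space}

In this section $G$ is an arbitrary Lie group. Fix a norm on its Lie
algebra $\g$. For $M\ge1$ let $B_M\subset BG$ be the set of points $b$
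such that the elements $r\in R(b)$ commute and satisfy
$\|\Ad r\|\le M$. The first lemma is automatic when $G$ is compact.

\begin{lemma}\label{bounded}
If $X$ is compact and $f:X\to\BC G$ is continuous, then
$f(X)\subset B_M$ for some $M$.
\end{lemma}

\Proof
Otherwise there are $x_m\in X$ and $r_m\in R(f(x_m))$ such that
$\lambda_m=\|\Ad r_m\|$ increases strictly to infinity. Let $s_m>0$ be
the product of the weights of two entries with ratio $r_m$, in a
representative of a point over $f(x_m)$. Choose a continuous
$\psi:\R\to[0,\infty)$ with $\psi(\lambda_m)=m/s_m$. The formula
\[
p[g;t]\longmapsto\sum_{i,j}t_it_j\,\psi(\|\Ad(g_ig_j^{-1})\|)
\]
defines a continuous function on $BG$. Its value at $f(x_m)$ is at
least $m$, which contradicts the compactness of $X$.
\qed

\medskip

Fix $M$. Choose $\epsilon>0$ so that $\exp$ is an open embedding on the
open ball of radius $2M\epsilon$, and so that $\|\ad y\|\le1$ for
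$|y|<\epsilon$. Let $V$ be the image of the open ball of radius
$\epsilon$, and let $\log:V\to\g$ be the inverse of $\exp$. For
$b\in B_M$, let $L(b)$ be the linear span of $\log(R(b)\cap V)$, and let
$A(b)$ be the subgroup generated by $R(b)$ and $\exp L(b)$.

\begin{lemma}\label{logs}
For $b\in B_M$ the group $A(b)$ is abelian, and $[L(b),L(b)]=0$. If
$u$, $v$ and $uv$ lie in $R(b)\cap V$, then $\log uv=\log u+\log v$.
\end{lemma}

\Proof
Let $r\in R(b)$ and $y=\log v$ with $v\in R(b)\cap V$. Then
$\exp(\Ad(r)y)=rvr^{-1}=\exp y$ and $|\Ad(r)y|<M\epsilon$, so
$\Ad(r)y=y$. Thus $R(b)$ commutes with $\exp L(b)$. If moreover
$r\in V$ and $z=\log r$, then
\[
0=(e^{\ad z}-1)y=\Big(1+\frac{\ad z}{2!}+\frac{(\ad z)^2}{3!}
+\cdots\Big)[z,y].
\]
The operator in parentheses is within $e-2<1$ of the identity, so
$[z,y]=0$. This proves the first two claims. The third follows because
$\exp(\log u+\log v)=uv$ and $|\log u+\log v|<2\epsilon$.
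\qed

\begin{proposition}\label{sections}
Let $f:X\to B_M$ be continuous. Every $x_0\in X$ has an open
neighborhood $U$ with a continuous lift $\sigma:U\to EG$ of $f$ such
that, for all $x\in U$, the atoms of $\sigma(x)$ lie in $A(f(x))$.
\end{proposition}

\Proof
Choose a continuous $\kappa:G\to[0,1]$ with $\kappa(1)>0$ such that
$gh^{-1}\in V$ whenever $\kappa(g)$ and $\kappa(h)$ are positive. Let
$O$ be the open subset of $p^{-1}(B_M)$ on which
$\sum_it_i\kappa(g_i)>0$. For $e=[g;t]\in O$ put
$w_i=t_i\kappa(g_i)/\sum_lt_l\kappa(g_l)$, pick $j$ with $w_j>0$, and
define the \textsl{center of mass}
\begin{equation}\label{center}
c(e)=\exp\Big(\sum_{w_i>0}w_i\log(g_ig_j^{-1})\Big)\,g_j.
\end{equation}
If also $w_k>0$, Lemma \ref{logs} gives
$\log(g_ig_j^{-1})=\log(g_ig_k^{-1})+\log(g_kg_j^{-1})$, and the two
summands commute. Since $\sum_i w_i=1$, substitution in \eqref{center}
gives the same expression with $k$ in place of $j$. So $c(e)$ is
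independent of $j$ and depends only on the measure
$\sum_it_i\delta_{g_i}$. Thus $c:O\to G$ is well defined.

The set $p^{-1}(B_M)$ is closed in $EG$, because the failure of its
defining conditions is an open condition on each
$G^{n+1}\times\Delta_n$. Hence $O$ is locally closed, and the continuity
of $c$ can be checked on the preimage of $O$ in
$G^{n+1}\times\Delta_n$. There a single $j$ works near any given point.
Each term $w_i\log(g_ig_j^{-1})$, extended by zero where $w_i=0$, is
continuous because $\log$ is bounded. So $c$ is continuous.

Now take any continuous lift $\tau$ of $f$ near $x_0$. After
translating $\tau$ by a constant we may assume that $1$ is an atom of
$\tau(x_0)$. Then $U=\tau^{-1}(O)$ is an open neighborhood of $x_0$, and
we set
\[
\sigma(x)=\tau(x)\cdot c(\tau(x))^{-1}.
\]
If $\tau(x)=[g;t]$, the atoms of $\sigma(x)$ are the elements
\[
g_kg_j^{-1}\exp\Big(-\sum_{w_i>0}w_i\log(g_ig_j^{-1})\Big),\qquad t_k>0.
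\]
These lie in $A(f(x))$.
\qed

\begin{theorem}\label{main}
Let $G$ be a Lie group and $q:E\to X$ a principal $G$-bundle over a
finite CW--complex. The classifying map of $q$ lifts to $\BC G$ up to
homotopy if and only if $q$ is transitionally commutative.
\end{theorem}

\Proof
Suppose that $E\cong f^*EG$ with $f:X\to\BC G$. By Lemma \ref{bounded}
and Proposition \ref{sections}, $X$ is covered by the domains of
sections $\sigma_\alpha$ of $f^*EG$ whose atoms at $x$ lie in $A(f(x))$.
If $g$ is an atom of $\sigma_\alpha(x)$, then $g\rho_{\alpha\beta}(x)$
is an atom of $\sigma_\beta(x)$. Hence every $\rho_{\alpha\beta}(x)$
lies in the abelian group $A(f(x))$, and $q$ is transitionally
commutative.

Conversely, let $\sigma_0,\dots,\sigma_n$ be sections of $q$ with
commuting transition functions, over a finite open cover
$U_0,\dots,U_n$. Take a partition of unity $\{\phi_i\}$ with
$\operatorname{supp}\phi_i\subset U_i$. For $e\in E$ over $x\in U_i$
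write $e=\sigma_i(x)\gamma_i(e)$, so that
$\gamma_i(e)\gamma_j(e)^{-1}=\rho_{ij}(x)$. If $i_0<\dots<i_k$ are the
indices with $x\in U_i$, put
\begin{align*}
F(e)&=[\gamma_{i_0}(e),\dots,\gamma_{i_k}(e);
\phi_{i_0}(x),\dots,\phi_{i_k}(x)]\in EG,\\
f(x)&=[\rho_{i_0i_1}(x),\dots,\rho_{i_{k-1}i_k}(x);
\phi_{i_0}(x),\dots,\phi_{i_k}(x)]\in \BC G.
\end{align*}
The other $\phi_i$ vanish near $x$. So the same formulas, with the same
indices, hold near $x$, and both maps are continuous. Since $F$ is
equivariant and covers $f$, the map $f$ classifies $q$.
\qed

\begin{remark}
The bound on $\Ad$ is needed in Lemma \ref{logs}. Let $G$ be the
quotient of the Heisenberg group with $[\xi,\eta]=\zeta$ central and
$\exp\zeta=1$. For every $s>0$ the element $\exp(\eta/s)$ commutes with
$\exp(s\xi)$ but not with $\exp(s\xi/2)$. In particular $\exp$ is not
injective on any $\Ad$-invariant neighborhood of $0$. The appendix of
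\cite{AG} starts from such a neighborhood, and Lemma \ref{bounded} is
what allows us to do without one.
\end{remark}

\section{Homotopy colimit decompositions}

From now on $G$ is compact and connected, and $B=\BC G_{\one}$. In this
section we prove a comparison lemma for spaces over $B$, by the usual
cell-by-cell method of equivariant topology, and apply it to $\T(G)$.

We use two published facts. A tuple lies in $\Hom(\Z^k,G)_{\one}$ if and
only if it lies in a maximal torus \cite[Lemma 4.2]{Baird}. A compact
semialgebraic $G$-set and a closed invariant semialgebraic subset form a
finite $G$--CW pair \cite{PS}. Let $G$ act by conjugation, and apply the
second fact to $\Hom(\Z^k,G)_{\one}\times\Delta_k$ and the subset along
which it is attached to the previous skeleton. It follows that $B$ is
the colimit of compact Hausdorff $G$-spaces
$\emptyset=X_0\subset X_1\subset\cdots$, each obtained from the last by
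attaching one cell $G/K\times D^m$.

The nondegenerate representative of $b\in B$ shows that the isotropy
group $G_b$ is the centralizer of $R(b)$. A maximal torus $T$ is its own
centralizer, so
\begin{equation}\label{tori}
R(b)\subset T\iff T\subset G_b.
\end{equation}

\begin{lemma}\label{cells}
Let $P$ be a compact Hausdorff $G$-space and $Y\subset P\times B$ a
closed invariant subset. Write $Y_b\subset P$ for the fibers of the
projection $\pi:Y\to B$, and suppose that $Y_b\subset Y_{b'}$ whenever
$G_b\subset G_{b'}$.
\begin{enumerate}
\item If each $Y_b$ is $G_b$-equivariantly contractible, then $\pi$ is a
homotopy equivalence.
\item If each $Y_b$ is rationally acyclic, then $\pi$ is an isomorphism
in rational homology and cohomology.
\end{enumerate}
\end{lemma}

\Proof
Let $\chi:G/K\times D^m\to X_{l+1}$ be the characteristic map of the new
cell. The isotropy group of $\chi(K,u)$ contains $K$, and equals $K$ for
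interior $u$. So the fibers over the interior points $\chi(K,u)$ are one
and the same space $F$, and $F\subset Y_{\chi(K,u)}$ for all $u$. The
map
\[
(G\times_KF)\times D^m\to\pi^{-1}X_{l+1},\qquad
([g,y],u)\mapsto(gy,\chi(gK,u)),
\]
covers $\chi$ and is bijective over the open cell. All these spaces are
compact Hausdorff, so $\pi^{-1}X_{l+1}$ is obtained from $\pi^{-1}X_l$
by attaching $(G\times_KF)\times D^m$ along
$(G\times_KF)\times S^{m-1}$. The bundle $G\times_KF\to G/K$ is a
homotopy equivalence in case (1) and a rational homology isomorphism in
case (2). By the gluing lemma or the five lemma, the same holds
inductively for $\pi^{-1}X_l\to X_l$. Since $P$ is compact, $Y$ is the
colimit of the cofibrations $\pi^{-1}X_l\subset\pi^{-1}X_{l+1}$, and the
lemma follows.
\qed

\medskip

For $S\in\T(G)$ let $H_S$ be the identity component of the centralizer
of $S$. The maximal tori containing $S$ are maximal tori of $H_S$, so
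they all contain its center. Hence $S=Z(H_S)$. If $S$ lies in a fixed
maximal torus $T$, then $H_S$ is determined by its set of roots, so
there are only finitely many such $S$. Therefore $\T(G)$, with the
Hausdorff metric topology, is a finite disjoint union of $G$-orbits.
The same is true of its spaces of chains.

Let $\rho:\T(G)\to\{0,\dots,n\}$ be conjugation invariant and strictly
increasing. Since $S=Z(H_S)$, one choice is $\rho(S)=\dim G-\dim H_S$.
For products of the groups $U(r)$ and $SU(r)$ another is
$\rank S-\rank Z(G)$, because $H_S$ is then block diagonal and
$\rank S$ grows with the number of blocks.

For $\ii=\{i_0<\dots<i_k\}$ in $\So(n)$, let $\Ch(\ii)$ be the space of
chains $S_0\subset\dots\subset S_k$ with $\rho(S_r)=i_r$. As in
\cite{AG}, $\Fo_G(\ii)$ consists of such a chain and a point of $BS_0$,
and $\Ho_G(\ii)$ consists of such a chain and a coset in
$S_0\backslash G$. The maps in both diagrams forget members of the
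chain.

\begin{theorem}\label{hocolim}
The projection $\hocolim_{\So(n)}\Fo_G\to B$ is a homotopy equivalence,
and there is a $G$-map $\EC G_{\one}\to\hocolim_{\So(n)}\Ho_G$ which is
a homotopy equivalence.
\end{theorem}

\Proof
Let $P$ be the space of convex combinations of the members of a chain in
$\T(G)$. It is a closed subspace of the join of the spaces
$\rho^{-1}(0),\dots,\rho^{-1}(n)$. The nerve of $\So(n)$ is the
barycentric subdivision of $\Delta_n$, so $\hocolim\Fo_G$ is obtained by
gluing the spaces $\Fo_G(\ii)\times\Delta_{|\ii|-1}$ along faces. These
spaces map to $P\times B$ by closed maps, because $\Fo_G(\ii)$ is closed
in $\Ch(\ii)\times B$ and $\Ch(\ii)$ is compact. This identifies
$\hocolim\Fo_G$ with the closed subset
\[
Y=\{(y,b)\in P\times B~|~R(b)\subset S
\text{ for each $S$ of positive weight in } y\}.
\]
Let $S_b$ be the intersection of the maximal tori containing $R(b)$. By
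\eqref{tori} it depends only on $G_b$, and it shrinks as $G_b$ grows.
The fiber $Y_b$ is spanned by the chains of subgroups containing $S_b$,
so it is a cone with $G_b$-fixed vertex $S_b$. Lemma \ref{cells}(1)
gives the first assertion.

Pull the principal bundle $\EC G_{\one}=p^{-1}(B)$ back along the
equivalence $Y\to B$. The result is $G$-homotopy equivalent to
$\EC G_{\one}$. It is the homotopy colimit of the spaces of pairs
consisting of a chain in $\Ch(\ii)$ and a point $e\in p^{-1}(BS_0)$.
Sending $e$ to the coset $S_0g$ of any of its atoms defines a natural
$G$-map from this diagram to $\Ho_G$. For each $\ii$ this is a map of
bundles over $\Ch(\ii)$. On fibers it is the homotopy equivalence
$ES_0\times_{S_0}G\to S_0\backslash G$, so it is a homotopy equivalence
by Dold's theorem \cite{Dold}. The second assertion follows.
\qed

\medskip

For $G\ne1$ the second equivalence has no equivariant inverse, since $G$
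acts freely on its source but not on its target. The next example shows
that the hypothesis on $\rho$ cannot be dropped.

\begin{example}\label{sp2}
Let $G=Sp(2)$. The members of $\T(G)$ in the diagonal torus $T$ are $T$
itself, the four kernels of positive roots, the center $Z=\{\pm1\}$, and
the center $Z'=\{\pm1\}^2$ of $Sp(1)\times Sp(1)$. Both $Z$ and $Z'$
have rank zero, so the rank is not strictly increasing, contrary to
\cite[Proposition 6.2]{AG}. The homotopy colimit $Y'$ formed with the
rank is the subspace of $Y$ in which no chain involves both $Z$ and a
conjugate of $Z'$.

The subgroups strictly above $Z'$ span $L=\R P^2*\R P^2$. With
$N=N_G(Z')$, the space $Y$ is obtained from $Y'$ by attaching
$BZ\times(G\times_N(\Delta_1*L))$ along
$BZ\times(G\times_N(\partial\Delta_1*L))$. The lowest nonzero mod $2$
homology group of the pair $(\Delta_1*L,\partial\Delta_1*L)$ is $\Z/2$,
in degree $5$. The Serre spectral sequence gives
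$H_5(Y,Y';\Z/2)\cong\Z/2$. Since $Y\to B$ is a homotopy equivalence,
$Y'\to B$ is not.
\end{example}

\section{Rational cohomology}

In this section all cohomology has rational coefficients. Fix a maximal
torus $T$ with Weyl group $W$, and put $\Lambda=H^*(BT)$ and
$C=H^*(G/T)$. By Borel \cite{Borel}, $H^*(BG)=\Lambda^W$ and
$C=\Lambda/I$, where $I$ is generated by the invariants of positive
degree. By Chevalley \cite{Chevalley}, $C$ is the regular representation
of $W$, and multiplication $C'\otimes\Lambda^W\to\Lambda$ is bijective
for any graded complement $C'$ of $I$. We choose $C'$ to be $W$-stable.

\begin{theorem}\label{free}
$H^*(\BC G_{\one})$ is free of rank $|W|$ over $H^*(BG)$.
\end{theorem}

\Proof
Let $P=G/N_G(T)$ be the space of maximal tori, and let
\[
Y=\{(T',b)\in P\times B~|~R(b)\subset T'\}\cong G/T\times_WBT.
\]
By \eqref{tori}, $Y_b$ is the space of maximal tori of the identity
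component of $G_b$. Its cohomology is the invariant part of a regular
representation, so it is rationally acyclic. By Lemma \ref{cells}(2),
the conjugation map $\varphi:G/T\times BT\to B$ induces an isomorphism
$H^*(B)\cong(C\otimes\Lambda)^W$. This recovers \cite[Theorem 6.1]{ACT},
by the acyclicity argument of \cite{Baird}.

We next find the module structure; compare \cite[\S 4]{Gr} for $U(n)$.
The map $\varphi$ is covered by
\[
G\times ET\to EG,\qquad(g,[s_0,\dots,s_k;t])\mapsto[gs_0,\dots,gs_k;t],
\]
which is equivariant along the multiplication $T\times T\to T\subset G$.
So the map $G/T\times BT\to BG$ is homotopic to the composite
$G/T\times BT\to BT\times BT\to BT\to BG$. Hence $u\in\Lambda^W$ pulls
back to $\theta(1\otimes u)$, where $\theta$ is the $W$-equivariant
$C$-algebra automorphism of $C\otimes\Lambda$ given by
\[
\theta(1\otimes v)=\bar v\otimes1+1\otimes v,\qquad v\in H^2(BT).
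\]
Here $\bar v$ is the image of $v$ in $C$. (In \cite[\S 7]{AG} the
pullback is taken to be $1\otimes u$; the automorphism $\theta$
reconciles the two descriptions.) Thus $\theta^{-1}\varphi^*$ is an
isomorphism of $\Lambda^W$-algebras onto $(C\otimes\Lambda)^W$, with
$\Lambda^W$ acting on the second factor. As a module,
\begin{equation}\label{split}
(C\otimes\Lambda)^W\cong(C\otimes C')^W\otimes\Lambda^W.
\end{equation}
This is free, of rank $\dim(\Q W\otimes\Q W)^W=|W|$.
\qed

\begin{corollary}
There is a ring isomorphism $H^*(\EC G_{\one})\cong(C\otimes C)^W$, and
the Poincar\'e series of $\BC G_{\one}$ is the product of those of $BG$
and $\EC G_{\one}$. Moreover $\EC G_{\one}$ is contractible if and only
if it is rationally acyclic, if and only if $G$ is abelian.
\end{corollary}

\Proof
By freeness, the Eilenberg--Moore spectral sequence of
$\EC G_{\one}\to B\to BG$ gives
$H^*(\EC G_{\one})\cong\Q\otimes_{\Lambda^W}H^*(B)$. The first two
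claims now follow from \eqref{split}. This ring has dimension $|W|$, so
rational acyclicity forces $W=1$ and $G=T$. In that case
$\EC G_{\one}=EG$ is contractible.
\qed

\end{document}
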